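\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ocal}{\mathcal O}
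\newcommand{\Pcal}{\mathcal P}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bb}{\mathbf b}
\newcommand{\by}{\bar{\mathbf y}}
\newcommand{\sconn}{\mathrm{sc}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}

\title{On properness of Newton strata in moduli stacks of $\mathcal G$-shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a parahoric model $\Gcal$ of any connected reductive group over a global function field, we give a numerical necessary and sufficient condition for a closed Newton stratum in a moduli stack of $\Gcal$-shtukas to be proper modulo the centre. The criterion applies to every closed substack defined by local conditions at fixed legs, and shows that properness can be tested on a single fibre. The theorem of Lau and Choi--Kim--Park is the case of a division algebra with no condition imposed. We also determine when moduli stacks of $\Dcal^\times$-shtukas with arbitrary legs are quasi-compact.
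\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The special fibre of a non-compact Shimura variety often contains large proper subvarieties cut out by the Newton polygon. For instance, abelian varieties of $p$-rank zero cannot degenerate \cite{Oort}. For shtukas the corresponding question is global in nature: whether a degeneration exists depends on all places of the function field at once.

Let $X$ be a smooth projective geometrically connected curve over $\FF_q$ with function field $F$, and put $k=\bar\FF_q$. Let $G$ be a connected reductive $F$-group with a parahoric model $\Gcal$ over $X$, and let $\Sht^{\leq\bl}_{\Gcal,I_\bullet}$ be the stack of $\Gcal$-shtukas bounded by dominant coweights $\bl=(\lambda_i)_{i\in I}$. We divide by a lattice $\Xi$ in the adelic points of the split centre. For an inner form of $\mathrm{GL}_d$ this is $a^\ZZ$, with $a$ an id\`ele of positive degree. Write $[-]_\QQ$ for the representative in $[0,1)$ of a class in $\QQ/\ZZ$. The following criterion is due to Lau for legs away from the ramified places, and to Choi, Kim and Park in general.

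\begin{thm}[{\cite[Theorem~A]{Lau}, \cite[Theorem~1.2]{CKP}}]\label{thm:CKP}
Let $\Dcal$ be a maximal order in a central division $F$-algebra $D$ of dimension $d^2$, and suppose that $\sum_i\deg\lambda_i=0$. Then $\Sht^{\leq\bl}_{\Dcal^\times,I_\bullet}/a^\ZZ$ is proper over $X^I$ if and only if, for all $0<m<d$,
\begin{equation}\tag{$\mathrm L_m$}
\sum_x[m\inv_x(D)]_\QQ>\sum_{i\in I}\sum_{l=1}^{d-m}\lambda_{i,l}.
\end{equation}
\end{thm}

When the inequality fails, this leaves open which fibres and which strata are proper. In this paper we answer that question, for every $G$.

As in \cite[\S4]{CKP}, fix some of the legs at a tuple $\by$ of $k$-points, lying over a finite set $Y\subset X$. The remaining legs, indexed by $J\subset I$, move away from $Y$. This gives a stack $\Sht_{\by}$ over a $k$-scheme $S$, which is $(X\setminus Y)^J_k$ for inner forms of split groups. Either of $Y$ and $J$ may be empty. A closed substack $\Zcal\subset\Sht_{\by}$ is \emph{local at $Y$} if membership of a geometric point depends only on its local shtukas at $Y$. Examples are $\Sht_{\by}$ itself, closed unions of Kottwitz--Rapoport strata, and the closed Newton strata $\Sht_{\by}^{\leq\bb}$ for $\bb=(b_y)\in\prod_{y\in Y}B(G_y,\lambda_y)$.

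Let $O$ be a Galois orbit of simple roots, and $\omega_O$ the sum of the corresponding fundamental weights. Let $v$ be a place of the field of definition of a root in $O$, lying over $x\in X$. To $b\in B(G_x)$, with Newton point $\nu(b)$, we attach in \eqref{eq:inv} an explicit invariant $\inv_v(b)\in\QQ/\ZZ$.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
For $\Zcal\subset\Sht_{\by}$ closed and local at $Y$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Zcal/\Xi$ is proper over $S$.
\item[(b)] The fibre of $\Zcal/\Xi$ over some point of $S(k)$ is proper.
\item[(c)] For every tuple of classes $(b_y)_{y\in Y}$ occurring in $\Zcal$, extended by $b_x=1$ for $x\notin Y$, and for every orbit $O$,
\begin{equation}\label{eq:main}
\sum_x\sum_{v\mid x}[\inv_v(b_x)]_\QQ>\sum_{y\in Y}\pair{\omega_O}{\nu(b_y)}+\sum_{j\in J}\pair{\omega_O}{\lambda_j}.
\end{equation}
\end{enumerate}
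For a non-empty closed Newton stratum $\Sht^{\leq\bb}_{\by}$, condition \textup{(c)} is equivalent to \eqref{eq:main} for the single tuple $\bb$ and all $O$.
\end{thm}

There is no restriction on the characteristic, on the ramification of $G$, or on collisions among the fixed legs. For inner forms of $\mathrm{GL}_d$ the theorem reads as follows.

\begin{cor}\label{cor:D}
Let $\Dcal$ be a hereditary order in a central simple $F$-algebra $D$ of dimension $d^2$, and suppose that $\sum_i\deg\lambda_i=0$. Let $\nu_{y,1}\geq\dots\geq\nu_{y,d}$ be the Newton point of $b_y$, and put $\nu_x=0$ for $x\notin Y$. Then $\Sht_{\by}^{\leq\bb}/a^\ZZ$ is proper over $S$ if and only if, for all $0<m<d$,
\[
\sum_x\Big[m\inv_x(D)+\sum_{l=1}^{d-m}\nu_{x,l}\Big]_\QQ>\sum_{y\in Y}\sum_{l=1}^{d-m}\nu_{y,l}+\sum_{j\in J}\sum_{l=1}^{d-m}\lambda_{j,l}.
\]
\end{cor}

Taking $Y=\emptyset$ gives Theorem~\ref{thm:CKP}. Moreover, if some $(\mathrm L_m)$ fails, then no fibre at all is proper (Corollary~\ref{cor:fibres}). The properness theorem for $\Dcal$-elliptic sheaves \cite{LRS}, in its shtuka form, is another instance of the same inequality (Example~\ref{exa}).

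It is pointed out in \cite[\S3]{CKP} that, once the legs may meet the ramified places, even the quasi-compactness of the stack in Theorem~\ref{thm:CKP} is not known in general; sufficient conditions are proved there. Theorem~\ref{thm:ft} gives an exact criterion for closed Newton strata and all $G$, and it settles this question.

\begin{thm}\label{thm:qcD}
In the setting of Theorem~\ref{thm:CKP}, the stack $\Sht^{\leq\bl}_{\Dcal^\times,I_\bullet}/a^\ZZ$ fails to be quasi-compact if and only if there is $0<m<d$ such that $(\mathrm L_m)$ and $(\mathrm L_{d-m})$ both fail and
\[
\#\{x: m\inv_x(D)\neq0\}\leq\#\{i\in I:\lambda_i\text{ is not central}\}.
\]
\end{thm}

Let us describe the proof of Theorem~\ref{thm:intro}. For sufficiency we keep the idea of \cite{Lau,CKP} that a degeneration contradicts a product formula. There the degeneration is described by Drinfeld's maximal stable lattice \cite{Drinfeld}. We use instead a fixed point at infinity of a Bruhat--Tits building, which plays the role of Gardeyn's analytic filtration \cite{Gardeyn}. We then estimate all powers of Frobenius, which replaces Hodge bounds by Newton bounds.

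For necessity we must construct a degeneration \emph{with prescribed local shtukas}. The local families are modelled on Steinberg's cross-section, whose relation to Newton strata appears in \cite{Kot06,Nie}. Their limits are globalised using maximal tori, a method going back to Kottwitz (compare \cite{HK} and \cite[\S4]{CKP}), and the families are then joined by formal patching. This may be seen as a chart at the boundary of a space of degenerate shtukas. For $\mathrm{GL}_d$ and division algebras such spaces are studied in \cite{Drinfeld,Lau}, and they give the compactifications of Ngo Dac and Varshavsky \cite{NV}. We do not use a compactification.

Notation is fixed in \S\ref{sec:not}. In \S\ref{sec:sht} we recall the moduli stacks and relate quasi-compactness to irreducibility. In \S\ref{sec:iso} we construct isoshtukas with prescribed localisations and prove Theorem~\ref{thm:qcD}. Degenerating families are built in \S\ref{sec:patch}, and Theorem~\ref{thm:intro} is proved in \S\ref{sec:val}.

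\section{Notations and Preliminaries}\label{sec:not}
\subsection{General conventions}\label{ssec:conv}
Put $\breve F=F\otimes_{\FF_q}k\subset F^s$, with ad\`ele ring $\breve{\mathbb A}$. Let $\Gamma=\Gal(F^s/F)$, and choose a decomposition group $\Gamma_x$ at each closed point $x$. The letter $\Omega$ denotes an algebraically closed extension of $k$. For a $k$-algebra $A$, let $\tau$ be the endomorphism of $X_A=X\times_{\FF_q}A$ given by the $q$-Frobenius of $A$. We use the same letter on rings of functions and their completions, so that $\tau(u)=u^q$ on $\breve F\rpot u$.

The ring $F_{x,\Omega}=F_x\widehat\otimes_{\FF_q}\Omega$ is a \emph{product} of $\deg x$ copies of $\Omega\rpot{\varpi_x}$, permuted by $\tau$. For $\Omega=k$ we call it $\breve F_x$, with ring of integers $\breve\Ocal_x$.

Over $L=\Omega(X)$ or $\Omega\rpot\varpi$, torsors under connected reductive groups are trivial \cite[8.6]{BS}. Hence every such group $G$ is quasi-split. Also, for any maximal torus $T'$,
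\begin{equation}\label{eq:scT}
G(L)=G_\sconn(L)\,T'(L),
\end{equation}
because $G_\sconn\times T'\to G$ is a torsor under a torus.

By Shapiro's lemma, the conjugacy classes in the coset $G(F_{x,\Omega})\tau$ form the Kottwitz set $B(G_x)$, independently of $\Omega$. A class $b$ is determined by its dominant Newton point $\nu(b)$ and its Kottwitz invariant $\kappa_x(b)$. The latter is induced by a surjective homomorphism $\kappa_x\colon G(F_{x,\Omega})\to\pi_1(G)_{\Gamma_x}$, and it determines the central part of $\nu(b)$. See \cite{Kot85,Kot97,Kot14,RR}. The slopes of an isocrystal depend locally constantly on its matrix. Thus the class of a given element is unchanged on multiplying it by elements of a sufficiently deep congruence subgroup. Finally,
\begin{equation}\label{eq:rec}
\sum_x\kappa_x(g)=0\ \text{ in }\pi_1(G)_\Gamma\qquad(g\in G(\breve F)).
\end{equation}
Indeed, \eqref{eq:scT} reduces this to tori, and then to induced tori, where it says that principal divisors have degree zero.

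\subsection{The quasi-split inner form}\label{ssec:qs}
Let $G^*$ be the quasi-split inner form of $G$, with Frobenius $\tau^*$ and adjoint group $H$. Fix a Borel pair of $G^*$ over $F$, with torus $T$, opposite unipotent groups $U,U^-$, simple roots $\Delta$ and Weyl group $W$. A subscript $H$ denotes the image in $H$. Identify $G_{\breve F}=G^*_{\breve F}$ by an inner twist, so that $\tau=\Int(c)\tau^*$ with $c\in H(\breve F)$. By \eqref{eq:scT} there is $g_0\in G_\sconn(\breve F)$ with $t_0:=g_0c\in T_H(\breve F)$. Put $\theta=g_0\tau$. It acts on $G$ as $\Int(t_0)\tau^*$, and $G(-)\tau=G(-)\theta$. For $\varphi=g\theta$ we put
\[
\varphi^\flat=gt_0\tau^*\in H(-)\tau^*.
\]
Locally, the Newton point of $\varphi^\flat$ is the image in $H$ of that of $\varphi$. We call it the \emph{adjoint Newton point}.

For a $\Gamma$-orbit $O\subset\Delta$, let $M_O$ be the standard Levi subgroup with simple roots $\Delta\setminus O$. Let $P_O=M_OU_O$ be the standard parabolic and $P_O^-=M_OU_O^-$ its opposite. Let $z_O$ be the sum of the positive coroots outside $M_O$, a dominant $\Gamma$-invariant cocharacter with centraliser $M_O$. All of these are preserved by $\theta$.

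Over $L=\breve F$ or $\breve F\rpot u$, we call $\varphi\in G(L)\theta$ \emph{reducible} if it normalises a proper parabolic $L$-subgroup. The type of that subgroup is then $\Gamma$-stable. So $\varphi$ is reducible exactly when it is conjugate into $P_O^-(L)\theta$ for some $O$.

\subsection{Local invariants}
We view the fundamental weights $\omega_\alpha$ as rational characters of $T_H$. If $E$ is the field of definition of $\alpha\in O$, the places $v\mid x$ of $E$ correspond to the $\Gamma_x$-orbits in $O$. We identify the two and speak of \emph{places of $O$}. Put
\[
\omega_v=\sum_{\alpha\in v}\omega_\alpha,\qquad \iota_v=\pair{\omega_v}{\kappa_x(t_0)}\in\QQ,
\]
with $\kappa_x$ taken in $T_H$. By \eqref{eq:rec}, the $\iota_v$ sum to zero over the places of $O$. Modulo $\ZZ$, the number $\iota_v$ depends only on the inner twist $G_x$. The weight $\omega_v$ defines a map $\pi_1(G)_{\Gamma_x}\to\QQ/\ZZ$. For $b\in B(G_x)$ we set
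\begin{equation}\label{eq:inv}
\inv_v(b)=\pair{\omega_v}{\nu(b)}-\pair{\omega_v}{\kappa_x(b)}-\iota_v\in\QQ/\ZZ
\end{equation}
and $e_v(b)=\pair{\omega_v}{\nu(b)}-[\inv_v(b)]_\QQ$. Thus $e_v(b)$ is the largest $a\in\QQ$ such that
\begin{equation}\label{eq:ev}
a\leq\pair{\omega_v}{\nu(b)},\qquad a\equiv\pair{\omega_v}{\kappa_x(b)}+\iota_v\pmod\ZZ.
\end{equation}
For unramified groups these are the coordinates of the best integral approximation of the Newton point, introduced in \cite{HV}. Inequality \eqref{eq:main} becomes
\begin{equation}\label{eq:e}
e_O(\bb):=\sum_x\sum_{v\mid x}e_v(b_x)+\sum_{j\in J}\pair{\omega_O}{\lambda_j}<0,
\end{equation}
where $v$ runs over the places of $O$.

Recall that $B(G_x,\lambda)$ consists of the $b$ with $\kappa_x(b)=\lambda$ and $\nu(b)\leq\lambda^\diamond$, where $\lambda^\diamond$ is the $\Gamma_x$-average of $\lambda$.

\begin{lem}\label{lem:e}
\begin{enumerate}
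\item If $b'\leq b$, then $e_v(b')\leq e_v(b)$. If $b\in B(G_x,\lambda)$, then $e_v(b)\leq e_v(1)+\pair{\omega_v}\lambda$.
\item If the roots in $v$ are not orthogonal to $\nu(b)$, then $e_v(b)=\pair{\omega_v}{\nu(b)}$.
\item An element of $\pi_1(M_O)_\Gamma$ is zero if its image in $\pi_1(G)_\Gamma$ and its pairing with $\omega_O$, a rational number, are zero.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq:ev}. For (2), as $H$ is quasi-split, $b^\flat$ comes from a basic class of the standard Levi subgroup $N$ centralising $\nu(b)$ \cite[Proposition~6.2]{Kot85}. The weight $\omega_v$ is a rational character of $N$, so it takes the same value on the Newton point and on the Kottwitz invariant of that class. For (3), the kernel of $\pi_1(M_O)_\Gamma\to\pi_1(G)_\Gamma$ is generated by $\alpha^\vee$ for any $\alpha\in O$, and $\pair{\omega_O}{\alpha^\vee}=1$.
\end{proof}

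\section{Moduli stacks of $\Gcal$-shtukas}\label{sec:sht}
\subsection{Global and local shtukas}\label{ssec:sht}
We follow the conventions of \cite[\S3]{CKP}, which are based on \cite{ARH,Bieker}. The $i$th leg lies on the normalisation $\widetilde X_i$ of $X$ in the reflex field of $\lambda_i$. A shtuka is a chain of bounded modifications of $\Gcal$-bundles $\Pcal_0,\dots,\Pcal_r$, together with an isomorphism ${}^\tau\Pcal_0\cong\Pcal_r$. We write $\varphi\colon{}^\tau\Pcal_0\dashrightarrow\Pcal_0$ for the composite.

The stack of shtukas is Deligne--Mumford, separated and locally of finite type. The Beilinson--Drinfeld Grassmannians of $\Gcal$ are ind-projective, and the bounded Hecke stack is proper over $\Bun_\Gcal\times\prod\widetilde X_i$. Refining $I_\bullet$ gives a proper surjection. For the partition into singletons, the bound is the convolution of the bounds for the individual legs. Signs are chosen so that a leg over the generic point of $X$ contributes to $\varphi$ a factor in $G(\Omega\pot\varpi)\lambda'(\varpi)G(\Omega\pot\varpi)$, with $\lambda'\leq\lambda_i$ dominant.

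The \emph{local shtuka at $x$} of an $\Omega$-point is the restriction of all these data to $\Ocal_x\widehat\otimes\Omega$. Its Frobenius defines a class in $B(G_x)$. Let $\lambda_x$ be the sum of the coweights of the legs over $x$, each replaced by the $\Gamma$-conjugate that matches its leg with the chosen place of $F^s$. The following is known.

\begin{prop}\label{prop:Mazur}
The classes of the bounded local shtukas with given legs over $x$ are exactly the elements of $B(G_x,\lambda_x)$.
\end{prop}
\begin{proof}
The bound for one leg is the admissible locus \cite[Theorem~6.12]{HR}. Admissible sets are additive in the coweight, by \cite[Theorem~1.4]{HH} applied to the \'echelonnage root system. So under Shapiro's identification the Frobenius ranges over the $\lambda_x$-admissible locus. The classes meeting this locus form $B(G_x,\lambda_x)$ by \cite[Theorem~A]{He16}.

That theorem is formulated for tame groups, but it holds in general (cf.\ \cite{HZ}). Indeed, the reduction in \cite[\S2]{He16} uses only the Tits system and Lang's theorem. It leaves a statement about the extended affine Weyl group of the \'echelonnage root system with its Frobenius, and every such pair comes from a group split by an unramified extension.
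\end{proof}

\subsection{Gluing}\label{ssec:glue}
Let $\Pcal$ be a $\Gcal$-bundle on $X_\Omega$, with an isomorphism $\varphi\colon{}^\tau\Pcal\to\Pcal$ away from finitely many closed points of $X$. Fix legs in $\prod\widetilde X_i(k)$. For each $x$, suppose given a bounded local shtuka with the same class as $\varphi$. Beauville--Laszlo gluing at finitely many places then gives an $\Omega$-point of $\Sht^{\leq\bl}_{\Gcal,I_\bullet}$ that has these local shtukas and is generically isomorphic to $(\Pcal,\varphi)$.

\begin{defn}
Let $J\subset I$ and $\by\in\prod_{i\notin J}\widetilde X_i(k)$, and let $Y\subset X$ be the set of points below $\by$. Let $S\subset(\prod_{j\in J}\widetilde X_j)_k$ be the locus where no coordinate lies over $Y$, and let $\Sht_{\by}$ be the restriction of $\Sht^{\leq\bl}_{\Gcal,I_\bullet}$ to $S\times\by$. A closed substack $\Zcal$ is \emph{local at $Y$} if two $\Omega$-points with isomorphic local shtukas at all $y\in Y$ lie either both in $\Zcal$ or both outside it.
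\end{defn}

We give such substacks their reduced structure. By \cite[Theorem~3.6]{RR}, the locus $\Sht^{\leq\bb}_{\by}$ where the class at each $y\in Y$ is at most $b_y$ is closed. Likewise the Newton strata are locally closed, so a tuple that occurs in $\Zcal$ occurs at a $k$-point.

Let $A_G$ be the maximal split central torus. We fix a subgroup $\Xi\subset A_G(\mathbb A_F)$ that the degree maps isomorphically onto a lattice in $X_*(A_G)_{\mathbb R}$. It acts by twisting and preserves $\Zcal$. Choosing representatives for the degrees modulo $\Xi$ identifies $\Zcal/\Xi$ with an open and closed substack of $\Zcal$.

A $k$-point, with a generic trivialisation of $\Pcal_0$, gives $\varphi=b\tau\in G(\breve F)\tau$ and $g\in G(\breve{\mathbb A})$ such that $g_x^{-1}\varphi g_x$ is the local Frobenius at $x$. We call the point \emph{reducible} if $\varphi$ is. One direction of the next result extends the Harder--Narasimhan argument of \cite[Proposition~1.11]{Lau} and \cite[\S3]{CKP}.

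\begin{prop}\label{prop:qc}
Let $\Zcal$ be local at $Y$ and let $S'\subset S$ be locally closed. Then $\Zcal_{S'}/\Xi$ is quasi-compact if and only if it has no reducible $k$-point.
\end{prop}
\begin{proof}
Suppose that a point has $\varphi\in P_O^-(\breve F)\theta$. Choose $x\notin Y$, away from the legs, where $\Gcal$ is reductive and all the data, including $g_x$, are integral. By Lang's theorem $\varphi=h\theta h^{-1}$ with $h\in P_O^-(\breve\Ocal_x)$. Replacing $g_x$ by $hz_O(\varpi_x)^n$ gives points of $\Zcal_{S'}$. The subbundle of $\ad\Pcal_0$ with generic fibre $\Lie U_O^-$ has degree tending to infinity with $n$. Since $\Xi$ does not change $\ad\Pcal_0$, the quotient is not quasi-compact.

Conversely, suppose that there is no reducible point. All bounds below are uniform in the $k$-point. Choose a connected Galois cover $\pi\colon X'\to X_k$ that splits $G$ generically, and a constant split model $G'$ over $X'$. The ad\`ele $g$ defines a $G'$-bundle $\Pcal'$. For a representation $\Vcal$ of $\Gcal$, choose a representation $\Vcal'$ of $G'$ with the same generic fibre as $\pi^*\Vcal$. Each of the associated bundles $\pi^*\Vcal_{\Pcal_0}$ and $\Vcal'_{\Pcal'}$ is contained in the twist of the other by a fixed divisor. By \cite[\S2.2]{Harder}, $\Pcal'$ has a Borel reduction whose degree $\delta\in X_*(T)$ has $\pair\alpha\delta$ bounded below for all $\alpha\in\Delta$. Here the line bundle attached to a weight $\chi$ has degree $\pair\chi\delta$.

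We claim that $\pair\gamma\delta$ is bounded for all roots $\gamma$. If not, then for arbitrarily large $R$ we find a point and $s\geq0$ such that no root has $s<\pair\gamma\delta<s+R$, while some root has $\pair\gamma\delta\geq s+R$. For $R$ large, the sum of the root spaces of the latter kind is stable under the Borel subgroup. It defines a subbundle of $\pi^*\ad\Pcal_0$ whose smallest Harder--Narasimhan slope exceeds the largest slope of the quotient by at least $R-O(1)$. This subbundle is a step of the Harder--Narasimhan filtration, so it descends to $\mathcal F\subset\ad\Pcal_0$.

The poles of $\varphi$ on $\ad\Pcal_0$ have bounded degree, so the induced map ${}^\tau\mathcal F\dashrightarrow\ad\Pcal_0/\mathcal F$ vanishes for $R$ large. The stabiliser in $G(k(X'))$ of the generic fibre of $\mathcal F$ contains the points of a Borel subgroup, so it is the group of points of a parabolic subgroup. This subgroup is proper, since the set of roots in question is not symmetric. It is Galois-stable and normalised by $\varphi$. This contradiction proves the claim.

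Up to sign, the central part of $\delta$ is the linear form $d(g)\colon\chi\mapsto\deg\chi(g)$ on $X^*(G_{F^s})$. It is invariant under $\Gal(F^s/\breve F)$, and $(\tau-1)d(g)=d(g^{-1}b\tau(g))$ is bounded. Hence $d(g)$ is at bounded distance from the $\Gamma$-invariants $X_*(A_G)_{\mathbb R}$. After translation by $\Xi$, therefore, $\delta$ is bounded, and so are the slopes of $\Vcal_{\Pcal_0}$. By \cite[\S2]{ARH} we may choose $\Vcal$ so that $\Pcal\mapsto\Vcal_\Pcal$ is a quasi-compact morphism of stacks. So all our points lie in a quasi-compact open substack.
\end{proof}

\section{Isoshtukas with prescribed localisations}\label{sec:iso}
We first represent local classes by elements of the big cell whose class survives scaling by a cocharacter.

\begin{lem}\label{lem:local}
Let $\kappa\in\pi_1(G)_{\Gamma_x}$, and let $\nu$ be a dominant $\Gamma_x$-invariant rational coweight of $H$. For each $\Gamma_x$-orbit $v\subset\Delta$, let $a_v\in\QQ$ satisfy
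\[
a_v\equiv\pair{\omega_v}\kappa+\iota_v\pmod\ZZ,\qquad a_v\leq\pair{\omega_v}\nu,
\]
with equality whenever $v$ is not orthogonal to $\nu$. Then there are $t\in T(\breve F_x)$ and $g\in U(\breve F_x)\,t\,U^-(\breve F_x)$ such that:
\begin{enumerate}
\item $\kappa_x(t)\in X_*(T)_{\Gamma_x}$ lifts $\kappa$, and $\pair{\omega_v}{\kappa_x(t)}+\iota_v=a_v$ for all $v$;
\item for all $O$, $\Omega$ and $u\in\Omega^\times$, the element $z_O(u)g\theta$ has Kottwitz invariant $\kappa$ and adjoint Newton point $\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), lift $\kappa$ to $X_*(T)$, adjust by simple coroots, and use the surjectivity of $\kappa_x$.

Let $N\subset H_{F_x}$ be the centraliser of $\nu$, and fix a factor $L=k\rpot{\varpi_x}$ of $\breve F_x$. The element $\psi=(tt_0\tau^*)^{\deg x}$ acts on the reduced building of $N_L$ and preserves the standard apartment $\mathcal A$. Its linear part is a diagram automorphism $\sigma$. Choose representatives $\alpha_1,\dots,\alpha_r$ for the $\sigma$-orbits of relative simple roots of $N_L$. They correspond to the orbits $v_1,\dots,v_r$ orthogonal to $\nu$. Let $\ell_i$ be the sum of the fundamental weights \emph{of $N$} indexed by $v_i$. It is $\sigma$-invariant, and $\ell_i(\alpha_j^\vee)$ is positive for $j=i$ and zero otherwise.

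We use the convention that the torus acts on $\mathcal A$ by minus the valuation. Elements of $U_\alpha$ then fix half-apartments on which $\alpha$ is bounded below. The difference $\omega_{v_i}-\ell_i$ is a combination of the $\omega_v$ with $v$ not orthogonal to $\nu$, and $\ell_i(\nu)=0$. Hence, for $\xi\in\mathcal A$,
\begin{equation}\label{eq:shift}
\ell_i(\psi\xi-\xi)=-\pair{\ell_i}{\kappa_x(tt_0)}=\pair{\omega_{v_i}}\nu-a_{v_i}\geq0.
\end{equation}

Choose $1\neq\bar u_i\in U_{-\alpha_i}(L)$. By \cite[\S\S6.2, 7.4]{BT} there are $u_i',u_i''\in U_{\alpha_i}(L)$ such that $n_i=u_i'\bar u_iu_i''$ acts on $\mathcal A$ as an affine reflection
\[
s_i(\xi)=\xi-c_i(\xi)\alpha_i^\vee,
\]
and $u_i''$ fixes the half-apartment $c_i\geq0$. Here $c_i$ is affine with linear part $\alpha_i$. So $g_i:=u_i'\bar u_i$ acts as $s_i$ on that half-apartment.

The linear part of $s_1\cdots s_r\psi$ fixes no non-zero vector $\eta$. Indeed, applying $\ell_i$ to the fixed-point equation shows that the $i$th reflection does not move the vector on which it acts. Thus $\eta=\sigma\eta$ is orthogonal to all $\alpha_i$, and so $\eta=0$. It follows that $s_1\cdots s_r\psi$ has a fixed point $\xi\in\mathcal A$. We have
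\[
\psi\xi-\xi=\sum_ic_i(s_{i+1}\cdots s_r\psi\xi)\,\alpha_i^\vee,
\]
and by \eqref{eq:shift} all the coefficients are non-negative. Therefore $g_1\cdots g_r\psi$ also fixes $\xi$.

Put $g=g_1\cdots g_rt$, with the $g_i$ placed in the factor $L$. Since $U_{-\alpha_i}$ commutes with $U_{\alpha_j}$ for $i\neq j$, we have $g\in UtU^-$. The elements of $z_O(\Omega^\times)$ fix $\mathcal A$ pointwise in the building over $\Omega\rpot{\varpi_x}$. So the $(\deg x)$th power of $(z_O(u)g\theta)^\flat$ fixes $\xi$, and this element is basic in $N$. It has the same Kottwitz invariant in $N$ as $tt_0$. Its Newton point is thus central in $N$ and pairs to $a_v$ with $\omega_v$ for each $v$ not orthogonal to $\nu$. So it equals $\nu$. The Kottwitz invariant of $z_O(u)g\theta$ in $G$ is that of $t$.
\end{proof}

\begin{lem}\label{lem:global}
Let $M$ be $G_{\breve F}$ or some $M_O$. Let $(m_x)\in M(\breve{\mathbb A})$ satisfy $\sum_x\kappa_x(m_x)=0$ in $\pi_1(M)_\Gamma$. Then there is $m\in M(\breve F)$ such that $m\theta$ is $M(\breve F_x)$-conjugate to $m_x\theta$ for every $x$.
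\end{lem}
\begin{proof}
We first treat an $F$-torus $T'$. We show that any finitely supported family in $\bigoplus_xX_*(T')_{\Gamma_x}$, with sum zero in $X_*(T')_\Gamma$, is the family of invariants of an element of $T'(\breve F)$.

For $T'=\operatorname{Res}_{E/F}\mathbb G_m$, let $X_E$ be the curve of $E$. We are given integers $n_v$ with sum zero. Choose a divisor $C$ on one component of $X_E\times_{\FF_q}k$, of degree $n_v$ above each $v$. By Lang's theorem for $\operatorname{Pic}^0$, some $C-(\tau-1)C'$ is principal. A function with that divisor has the required invariants. In general, choose an induced torus $T''\to T'$ that is surjective on cocharacters, and lift the family. By right exactness of coinvariants, the lift can be corrected at one place so that it has sum zero.

Now regard $M$ as a quasi-split $F$-subgroup of $G^*$. By Lang's theorem, $(m_x\theta)^\flat$ is conjugate to $\tau^*$ in $M_H$ for $x$ outside a finite set $\Sigma$. Every class in $B(M_{H,x})$ comes from a maximal $F_x$-torus \cite[Propositions~5.3, 6.2]{Kot85}; the elliptic tori needed for this exist by \cite[\S2.4]{DeBacker}. Choose such a torus for each $x\in\Sigma$, and an elliptic maximal torus at one further place $x_0$. The variety $M_\sconn$ is rational, so it satisfies weak approximation. Approximating regular elements of the chosen tori gives a maximal $F$-torus $T'\subset M$ that is locally conjugate to each of them.

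At every $x$, the element $(m_x\theta)^\flat$ is now conjugate into $T'_H(\breve F_x)\tau^*$. By \eqref{eq:scT} the conjugating element can be taken from $M_\sconn$. Again by \eqref{eq:scT}, there is $m_1\in M_\sconn(\breve F)$ with $m_1t_0\in T'_H(\breve F)$. Then $\theta'=m_1\theta$ acts on $T'$ as $\tau^*$, and $m_x\theta$ is conjugate to $s_x\theta'$ for some $s_x\in T'(\breve F_x)$. By Lang's theorem we can take $s_x=1$ for almost all $x$.

The sum $\sum\kappa_x(s_x)\in X_*(T')_\Gamma$ vanishes in $\pi_1(M)_\Gamma$, so it comes from $X_*(T'_\sconn)$. We make it zero by multiplying $s_{x_0}$ by an element of $T'_\sconn(\breve F_{x_0})$. This does not change the $M$-conjugacy class of $s_{x_0}\theta'$, which stays basic by ellipticity and keeps its Kottwitz invariant. The case of tori gives $s\in T'(\breve F)$ with the same local classes as $(s_x)$. Take $m=sm_1$.
\end{proof}

\begin{cor}\label{cor:nonempty}
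The stack $\Sht^{\leq\bl}_{\Gcal,I_\bullet}$ is non-empty if and only if $\sum_i\lambda_i=0$ in $\pi_1(G)_\Gamma$. In that case, for any legs in $\prod\widetilde X_i(k)$, every family of bounded local shtukas over $k$ comes from a $k$-point.
\end{cor}
\begin{proof}
Combine \eqref{eq:rec}, Proposition~\ref{prop:Mazur}, Lemma~\ref{lem:global} and \S\ref{ssec:glue}.
\end{proof}

Given $O$ and rational numbers $a_v$ indexed by its places, let $\eta_x$ be the unique $\Gamma_x$-invariant rational coweight of $H$ that is central in $M_O$ and satisfies $\pair{\omega_v}{\eta_x}=a_v$ for $v\mid x$.

\begin{thm}\label{thm:ft}
Suppose that $\sum_i\lambda_i=0$ in $\pi_1(G)_\Gamma$. Let $s\in S(k)$ and $\bb\in\prod_{y\in Y}B(G_y,\lambda_y)$. Let $\nu_x$ be the image in $H$ of $\nu(b_x)$ for $x\in Y$, and of $\lambda_x^\diamond$ otherwise. The fibre of $\Sht^{\leq\bb}_{\by}/\Xi$ at $s$ fails to be quasi-compact if and only if there are $O$ and $(a_v)$ with
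\[
a_v\equiv\pair{\omega_v}{\lambda_x}+\iota_v\pmod\ZZ,\qquad\sum_va_v=0,\qquad\eta_x\in\operatorname{conv}(W\nu_x)\ \text{ for all }x.
\]
\end{thm}
\begin{proof}
We apply Proposition~\ref{prop:qc}. Take a point with Frobenius $p\theta\in P_O^-(\breve F)\theta$, and let $m$ be the Levi component of $p$. Then $m\theta$ has the same local Newton points and Kottwitz invariants as $p\theta$. The numbers $a_v=\pair{\omega_v}{\kappa_x(m)}+\iota_v$, with $\kappa_x$ taken in $M_O$, satisfy the congruences and sum to zero by \eqref{eq:rec}. The Newton point of $(m\theta)^\flat$ in $M_{O,H}$ lies in $\operatorname{conv}(W\nu_x)$. So does its average under the Weyl group of $M_O$, which is $\eta_x$.

Conversely, given $(a_v)$, choose $t_x\in T(\breve F_x)$ such that $\kappa_x(t_x)$ lifts the class of $\lambda_x$ in $\pi_1(G)_{\Gamma_x}$ and $\pair{\omega_v}{\kappa_x(t_x)}+\iota_v=a_v$. Put $m_x=n_1\cdots n_rt_x$, with the $n_i$ chosen as in the proof of Lemma~\ref{lem:local} for $N=M_{O,H}$. The fixed point found there shows that $(m_x\theta)^\flat$ is basic in $M_{O,H}$, so it has Newton point $\eta_x$. For almost all $x$ we may instead take $m_x=1$. The class of $m_x\theta$ lies in $B(G_x,\lambda_x)$, and it is at most $b_x$ for $x\in Y$. By Lemma~\ref{lem:e}(3), Lemma~\ref{lem:global} applies. Proposition~\ref{prop:Mazur} and gluing now give a reducible point.
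\end{proof}

\subsection{Inner forms of $\mathrm{GL}_d$}\label{ssec:GL}
Let $G=D^\times$, and let $O$ consist of the $i$th simple root, where $i=d-m$. The places of $O$ are those of $F$, and
\[
\pair{\omega_i}\nu=\nu_1+\dots+\nu_i-\tfrac id\deg\nu.
\]
The algebra $D_x$ is the endomorphism algebra of the isoclinic isocrystal defined by a lift of $c$. That isocrystal therefore has slope $-\inv_x(D)$ modulo $\ZZ$. Hence $\iota_x\equiv i\inv_x(D)$, and
\begin{equation}\label{eq:invD}
\inv_x(b)\equiv m\inv_x(D)+\nu_1(b)+\dots+\nu_{d-m}(b)\pmod\ZZ.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:qcD}]
By Proposition~\ref{prop:qc}, the stack is quasi-compact if and only if all its fibres over $X^I(k)$ are. Apply Theorem~\ref{thm:ft} with $Y=\emptyset$. The polygon of $\eta_x$ has at most one break, so the convexity condition reads
\[
-\pair{\omega_m}{\lambda_x}\leq a_x\leq\pair{\omega_{d-m}}{\lambda_x}.
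\]
This interval has integral length, which is zero exactly when $\lambda_x$ is central. So it contains a number of the required class modulo $\ZZ$ exactly when $m\inv_x(D)=0$ or a non-central leg lies over $x$. The legs can be placed so that this holds at all $x$ if and only if the counting condition in the theorem is satisfied. The possible $a_x$ then run in steps of $1$ from
\[
-\pair{\omega_m}{\lambda_x}+[(d-m)\inv_x(D)]_\QQ\quad\text{to}\quad\pair{\omega_{d-m}}{\lambda_x}-[m\inv_x(D)]_\QQ.
\]
Their sum is always an integer. It can be made zero exactly when the lower ends have sum $\leq0$ and the upper ends have sum $\geq0$. These two conditions say that $(\mathrm L_{d-m})$ and $(\mathrm L_m)$ fail.
\end{proof}

\section{Degenerating families}\label{sec:patch}
Put $A=k\pot u$, $K=k\rpot u$ and $\Kcal=K(X)$. The completion of $\Kcal$ at the generic point of the special fibre of $X_A$ is $\widehat\Kcal=\breve F\rpot u$.

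\begin{prop}\label{prop:patch}
Fix $O$. Let $g_x\in U_O(\breve F_x)\,m_x\,U_O^-(\breve F_x)$, with $m_x\in M_O(\breve F_x)$ and $g_x=1$ for almost all $x$. Assume that $\sum_x\kappa_x(m_x)=0$ in $\pi_1(M_O)_\Gamma$. Then there are a $\Gcal$-bundle $\Pcal$ on $X_K$ and an isomorphism $\varphi\colon{}^\tau\Pcal\to\Pcal$ away from finitely many closed points of $X$, such that:
\begin{enumerate}
\item over $\bar K$, the class of $\varphi$ at each $x$ is that of $z_O(u)g_x\theta$;
\item over $\widehat\Kcal$, the bundle is trivial and $\varphi$ is reducible.
\end{enumerate}
\end{prop}
\begin{proof}
Write $M=M_O$, $P=P_O$ and $z=z_O(u)$. Lemma~\ref{lem:global} gives $m\in M(\breve F)$. Choose a non-empty finite set $\Sigma$ outside which $g_x=1$, the group $\Gcal$ is reductive, and $z_O$, $g_0$, $m$ are integral. Let $R$ be the ring of functions on $(X\setminus\Sigma)_k$. Put $L=\prod_{x\in\Sigma}\breve F_x$, with ring of integers $\Ocal_L$, and $\varpi=(\varpi_x)_{x\in\Sigma}$. Write $g=(g_x)_{x\in\Sigma}=nm'\bar n$ for the given decomposition. There is $h_0\in M(L)$ with
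\begin{equation}\label{eq:h0}
m\,\theta(h_0)=h_0m'.
\end{equation}
Conjugation by $z$ on $P$, and by $z^{-1}$ on $P^-$, extends to $u=0$, where it is the projection to $M$.

\emph{Step 1: normalising the local family.} Put $a=\theta^{-1}(\bar n)$. Conjugating $zg\theta$ by $zn^{-1}z^{-1}a\in G(L[u])$ gives $z\gamma\theta$, where
\[
\gamma=n^{-1}(z^{-1}az)\,n\,m'\,\theta(znz^{-1})\in G(L[u]),\qquad\gamma\equiv m'\pmod u.
\]
Let $\Gcal_N$ be the congruence model of $\Gcal$ of level $\varpi^N$ over $\Ocal_L$. It is smooth, with Lie algebra $\varpi^N\Lie\Gcal$. By \S\ref{ssec:conv} we can fix $N$ such that $z\gamma\epsilon\theta$ has the same local classes over $\bar K$ as $zg\theta$, for every $\epsilon\in\Gcal_N(\Ocal_L\pot u)$.

\emph{Step 2: removing the obstruction.} The element $z_O(\varpi)$ is central in $M(L)$ and fixed by $\theta$. So \eqref{eq:h0} is preserved if we replace $h_0$ by $z_O(\varpi)^lh_0$. For $l$ large, $\Ad(\theta(h_0))\Lie\Gcal_N$ then contains any prescribed lattice of $\Lie U_O^-(L)$. A vector bundle on $X_k$, twisted by a large multiple of $\Sigma$, has no $H^1$. We may therefore assume that
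\begin{equation}\label{eq:surj}
\Lie G(L)=\Lie P(L)+\Lie U_O^-(R)+\Ad(\theta(h_0))\Lie\Gcal_N(\Ocal_L).
\end{equation}

\emph{Step 3: successive approximation.} We construct
\[
p\in P(L\pot u),\qquad f\in U_O^-(R\pot u),\qquad\epsilon\in\Gcal_N(\Ocal_L\pot u),
\]
congruent to $h_0,1,1$ modulo $u$, such that, with $h=zpz^{-1}\in P(L\pot u)$,
\begin{equation}\label{eq:Q}
Q:=p\,\gamma\,\epsilon\,\theta(h)^{-1}f^{-1}=m.
\end{equation}
Modulo $u$ this is \eqref{eq:h0}. Suppose that it holds modulo $u^j$, with $j\geq1$. By smoothness we may multiply $p$ and $f$ on the left, and $\epsilon$ on the right, by elements congruent modulo $u^{j+1}$ to $1+u^j\dot p$, $1+u^j\dot f$ and $1+u^j\dot\epsilon$. Here $\dot p,\dot f,\dot\epsilon$ are arbitrary elements of the respective Lie algebras. Then $h$ is unchanged modulo $u^j$. So $\theta(h)$ is unchanged modulo $u^{qj}$, and hence modulo $u^{j+1}$. Modulo $u^{j+1}$, the element $Q$ is therefore multiplied on the right by
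\[
1+u^j\big(\Ad(m)^{-1}\dot p-\dot f+\Ad(\theta(h_0))\dot\epsilon\big).
\]
By \eqref{eq:surj} we can achieve \eqref{eq:Q} modulo $u^{j+1}$. In the limit we obtain \eqref{eq:Q}, which says that
\begin{equation}\label{eq:match}
h^{-1}\,(zmf\theta)\,h=z\gamma\epsilon\theta.
\end{equation}

\emph{Step 4: algebraisation.} Glue the trivial bundles over $R[u]/u^j$ and $\Ocal_L[u]/u^j$ by $h$. As $\Bun_\Gcal$ is algebraic, the resulting compatible system comes from a bundle $\Pcal$ on $X_A$, trivialised over $R\pot u$ and over $\Ocal_L\pot u$.

A closed embedding $\Gcal\subset\mathrm{SL}(\Vcal)$ \cite[\S2]{ARH} realises $\operatorname{Isom}({}^\tau\Pcal,\Pcal)$ as a closed subscheme of a vector bundle $\mathcal W$ on $X_A$. The element $zmf\theta$ is a section of this subscheme over $R\pot u[1/u]$, and $z\gamma\epsilon\theta$ is a section over $\Ocal_L\pot u[1/u\varpi]$. After multiplication by a power of $u$, they become sections of a fixed twist $\mathcal W(l'\Sigma)$ over $R\pot u$ and $\Ocal_L\pot u$. By \eqref{eq:match} they glue modulo each $u^j$. By the theorem on formal functions they come from a section on $X_A$.

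Dividing again by the power of $u$ gives a section $\varphi$ of $\mathcal W$ over $(X\setminus\Sigma)_K$. It lies in the Isom scheme because $R\otimes_kK\to R\rpot u$ is injective. Property (1) holds on $\Sigma$ by Step 1, and outside $\Sigma$ both classes are trivial. Property (2) holds because $zmf\in P^-(\widehat\Kcal)$.
\end{proof}

\section{Valuative criterion}\label{sec:val}
We keep the notation $A,K,\Kcal,\widehat\Kcal$. A finite extension of $K$ is again a Laurent series field over $k$, and we use the same letters after such an extension. In particular, for a shtuka over $K$ we may assume that $\Pcal_0$ is generically trivial, so that $\varphi\in G(\Kcal)\theta$.

We need two facts from metric geometry.
\begin{itemize}
\item Let $\Bcal$ be a complete finite-dimensional CAT(0) space. Its Tits boundary is finite-dimensional. If a decreasing sequence of non-empty closed convex subsets has empty intersection, then the intersection of their boundaries is non-empty and has intrinsic radius at most $\pi/2$ \cite[Theorem~1.1, Proposition~2.1]{CL}.
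\item A complete finite-dimensional CAT(1) space of radius at most $\pi/2$ has a point fixed by all its isometries \cite[Proposition~1.4]{BL}.
\end{itemize}

\begin{prop}\label{prop:dich}
If the Frobenius $\varphi$ of a shtuka over $K$ is not reducible over $\widehat\Kcal$, then the shtuka extends over $A$ after a finite extension of $K$.
\end{prop}
\begin{proof}
Let $\Bcal$ be the reduced building of the quasi-split group $G$ over $\widehat\Kcal$ \cite{BT}. It is a complete finite-dimensional CAT(0) space. As $\widehat\Kcal$ is complete, $\partial\Bcal$ is the spherical building of parabolic $\widehat\Kcal$-subgroups. The map $\tau$ is an isomorphism of $\breve F\rpot u$ onto its subfield $\breve F\rpot{u^q}$, and it multiplies valuations by $q$. By functoriality, $\varphi$ induces a map $\Bcal\to\Bcal$ that multiplies all distances by $q$. The sets $\varphi^n\Bcal$ are closed and convex, and they decrease with $n$.

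Suppose that their intersection is empty. Then $\bigcap_n\partial(\varphi^n\Bcal)$ is a non-empty closed convex subset of $\partial\Bcal$ of intrinsic radius at most $\pi/2$. Since $\varphi$ is an isometric embedding of $\partial\Bcal$ into itself, it restricts to a bijective isometry of this subset, and so fixes a point. The facet of that point gives a proper parabolic subgroup normalised by $\varphi$, contrary to the hypothesis.

So the intersection is non-empty. On it $\varphi$ is bijective and $\varphi^{-1}$ is a contraction, so $\varphi$ has a fixed point. It also has one on the Euclidean factor of the extended building, where it is an affine similarity of ratio $q$.

After conjugation, the fixed point $\xi$ lies in the standard apartment of the extended building. Take as origin the point with stabiliser $G(\breve F\pot u)$. Then $\theta$ acts on the apartment as $q\sigma$, with $\sigma$ a diagram automorphism of finite order. Points of an apartment that are conjugate under the group are conjugate under the normaliser of the torus. Hence $\xi=\chi+qw\sigma\xi$, with $w$ in the Weyl group and $\chi$ rational. As $1-qw\sigma$ is invertible, $\xi$ is rational. After adjoining a root of $u$, it is a translate of the origin by the torus. So $g^{-1}\varphi g\in G(\breve F\pot u)\theta$ for some $g\in G(\widehat\Kcal)$. By the Iwasawa decomposition and the density of $U(\Kcal)$ in $U(\widehat\Kcal)$, we may take $g\in G(\Kcal)$.

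We have found a generic trivialisation of $\Pcal_0$ in which $\varphi$ is integral at the generic point of the special fibre. After a finite extension, it defines a $K$-point of a Beilinson--Drinfeld Grassmannian. By ind-projectivity, $\Pcal_0$ extends to $X_A$, with a trivialisation away from finitely many sections. By properness of the bounded Hecke stack, the chain of modifications extends too. The isomorphism ${}^\tau\Pcal_0\cong\Pcal_r$ is now a section of an affine $X_A$-scheme defined at all points of codimension one. It extends because $X_A$ is normal.
\end{proof}

\begin{prop}\label{prop:num}
Consider a $K$-point of $\Sht_{\by}$, with classes $\bb=(b_y)_{y\in Y}$ over $\bar K$. If $\varphi$ is conjugate over $\widehat\Kcal$ into $P_O^-(\widehat\Kcal)\theta$, then $e_O(\bb)\geq0$.
\end{prop}
\begin{proof}
Let $E$ be the field of definition of some $\alpha\in O$, with curve $X_E$. Put $\breve E=E\otimes_{\FF_q}k$ and $\Kcal_E=\Kcal\otimes_FE$; these are finite products of fields. As $H$ is quasi-split, the Weyl module $V$ of $H_\sconn$ with lowest weight $-\omega_\alpha$ is defined over $E$. A basis of $V$ gives $\rho\colon H_E\to\mathrm{PGL}_N$. Lift $\rho(\varphi^\flat)$ to $\Phi=C\tau$ with $C\in\mathrm{GL}_N(\Kcal_E)$, and write $\Phi^n=C_n\tau^n$.

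\emph{Step 1: approximating an eigenvector.} The group $P_O^-$ stabilises the lowest weight line. So there are $e\in\breve E\rpot u^N$, a unit $\beta\in\breve E\rpot u$ and a linear form $\ell$ with coefficients in $\breve E$, such that $\Phi e=\beta e$ and $\ell(e)=1$. Put $\beta_n=\beta\tau(\beta)\cdots\tau^{n-1}(\beta)$, so that $\Phi^ne=\beta_ne$.

Let $B\geq1$ bound the $u$-adic sup norms of $C$ and $\beta^{-1}$. Choose $e'\in\Kcal_E^N$ with $B^2\|e'-e\|<1$. Then
\[
\|\beta_n^{-1}\Phi^n(e'-e)\|\leq(B^2\|e'-e\|)^{q^n}<1.
\]
Hence the rational function $f_n=\ell(\Phi^ne')\in\Kcal_E^\times$ has the same leading coefficient in $u$ as $\beta_n$, on each component. This coefficient is $\bar\beta\tau(\bar\beta)\cdots\tau^{n-1}(\bar\beta)$, where $\bar\beta\in\breve E^\times$ is the leading coefficient of $\beta$.

For a place $v$ of $E$, let $d_v\in\ZZ$ be the degree of the part of $\operatorname{div}\bar\beta$ above $v$. Let $\mathsf D_v\subset X_E(\bar K)$ be the set of points that specialise to a point above $v$. The divisor of a function specialises to the divisor of its leading coefficient. Therefore
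\begin{equation}\label{eq:fn}
\sum_{w\in\mathsf D_v}\ord_wf_n=nd_v.
\end{equation}

\emph{Step 2: growth of poles.} For $w\in X_E(\bar K)$, put
\[
\mu_w(C)=\tfrac1N\ord_w\det C,\qquad h_w(C)=\mu_w(C)-\min_{i,j}\ord_wC_{ij}.
\]
The function $h_w$ is non-negative, subadditive, invariant under scalars, and congruent to $\mu_w$ modulo $\ZZ$. For a set $\mathsf D$ of points with $\tau\mathsf D=\mathsf D$, put
\[
\mu(\mathsf D)=\sum_{w\in\mathsf D}\mu_w(C),\qquad h(\mathsf D)=\lim_n\frac1n\sum_{w\in\mathsf D}h_w(C_n)\leq\sum_{w\in\mathsf D}h_w(C).
\]
Neither $\mu(\mathsf D)$ nor $h(\mathsf D)$ changes when $\Phi$ is conjugated by an adelic matrix. So both may be computed in local trivialisations of $\Pcal_0$.

The total order of the poles of $\tau^n(e')$ does not depend on $n$. Thus \eqref{eq:fn} gives
\[
nd_v\geq n\mu(\mathsf D_v)-\sum_{w\in\mathsf D_v}h_w(C_n)-O(1).
\]
Let $n$ tend to infinity, and apply the product formula to $\det C$ and to $\bar\beta$. We obtain
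\begin{equation}\label{eq:av}
a_v:=\mu(\mathsf D_v)-d_v\leq h(\mathsf D_v),\qquad\sum_va_v=0.
\end{equation}

\emph{Step 3: local contributions.} Let $v\mid x$, and let $b'_x$ be the class of the shtuka at $x$. Split $\mathsf D_v$ into the finite set $\mathsf D'_v$ of $k$-points above $v$ and its complement $\mathsf D''_v$. We claim that
\begin{equation}\label{eq:const}
h(\mathsf D'_v)=\pair{\omega_v}{\nu(b'_x)},\qquad\mu(\mathsf D'_v)\equiv\pair{\omega_v}{\kappa_x(b'_x)}+\iota_v\pmod\ZZ.
\end{equation}
For $n$ sufficiently divisible, $(\varphi^\flat)^{n\deg x}$ is conjugate on each factor of $F_{x,\bar K}$ to $(n\nu)(\varpi_x)$ times a power of $\tau^*$, where $\nu$ represents the Newton point. The weights of $V$ sum to zero and the lowest is $-\omega_\alpha$. So each of the $\deg v$ points of $\mathsf D'_v$ contributes $e(v/x)\pair{\omega_{\alpha'}}{\nu(b'_x)}/\deg x$ to $h(\mathsf D'_v)$, where $\alpha'\in v$ and $e(v/x)$ is the ramification index. The orbit $v$ has $[E_v:F_x]$ elements, which gives the first formula. For the second, both sides are values at $\varphi^\flat(\tau^*)^{-1}$ of homomorphisms $H(F_{x,\bar K})\to\QQ/\ZZ$. These vanish on the image of $H_\sconn$. They agree on $T_H$, as one sees from the lowest weight. So they agree by \eqref{eq:scT}.

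The points of $\mathsf D''_v$ lie over the generic point of $X$, where $\rho$ and $c$ are integral. In local trivialisations of $\Pcal_0$, put $l_v=\sum_{w\in\mathsf D''_v}h_w(C)$. Then $h(\mathsf D''_v)\leq l_v$ and $\mu(\mathsf D''_v)\equiv l_v\pmod\ZZ$. Only points above legs contribute to $l_v$. Let $J''\subset J$ index the legs over the generic point of $X$. The points of $X_E$ above such a leg correspond to the roots $\alpha'\in O$. At the point corresponding to $\alpha'$, the leg $j$ contributes at most $\pair{\omega_{\alpha'}}{\lambda_j}$, by \S\ref{ssec:sht}. Hence
\[
\sum_vl_v\leq\sum_{j\in J''}\pair{\omega_O}{\lambda_j}.
\]

By \eqref{eq:av} and \eqref{eq:const}, the number $a_v-l_v$ satisfies \eqref{eq:ev} for $b'_x$. So $a_v\leq e_v(b'_x)+l_v$, and summing gives
\[
0\leq\sum_x\sum_{v\mid x}e_v(b'_x)+\sum_{j\in J''}\pair{\omega_O}{\lambda_j}.
\]
For $x\in Y$ we have $b'_x=b_x$. For $x\notin Y$, Proposition~\ref{prop:Mazur} and Lemma~\ref{lem:e}(1) give $e_v(b'_x)\leq e_v(1)+\pair{\omega_v}{\lambda_x}$. The terms $\pair{\omega_v}{\lambda_x}$ sum to $\sum_{j\in J\setminus J''}\pair{\omega_O}{\lambda_j}$. So the right side is at most $e_O(\bb)$.
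\end{proof}

We now prove the main theorem, in the form \eqref{eq:e}.

\begin{thm}\label{thm:main}
For $\Zcal\subset\Sht_{\by}$ closed and local at $Y$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Zcal/\Xi$ is proper over $S$.
\item[(b)] $\Zcal_s/\Xi$ is proper for some $s\in S(k)$.
\item[(c)] $e_O(\bb)<0$ for all $O$ and all $\bb$ occurring in $\Zcal$.
\end{enumerate}
If $\Zcal=\Sht^{\leq\bb}_{\by}$ is non-empty, with $\bb\in\prod_yB(G_y,\lambda_y)$, they hold if and only if $e_O(\bb)<0$ for all $O$.
\end{thm}
\begin{proof}
Assume (c). Proposition~\ref{prop:num}, applied to constant families, shows that $\Zcal$ has no reducible $k$-point. So $\Zcal/\Xi$ is of finite type by Proposition~\ref{prop:qc}. It is also separated. It remains to check the existence part of the valuative criterion, and for this it suffices to use $k\pot u$ and to allow finite extensions \cite[Lemma~A.11]{AHLH}. By Proposition~\ref{prop:num}, no $K$-point of $\Zcal$ is reducible over $\widehat\Kcal$. Proposition~\ref{prop:dich} extends the shtuka. If its legs define an $A$-point of $S$, the extension lies in the closed substack $\Zcal$. This proves (a), and (a) implies (b).

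Now assume (b), and suppose that a $k$-point $\zeta$ of $\Zcal$ has classes $\bb$ with $e_O(\bb)\geq0$. By Corollary~\ref{cor:nonempty}, $\sum\lambda_i=0$ in $\pi_1(G)_\Gamma$. Place the legs at $(s,\by)$. At each $x$ we choose data for Lemma~\ref{lem:local}, with $\kappa$ the class of $\lambda_x$.
\begin{itemize}
\item For $x\in Y$, let $\nu$ be the adjoint Newton point of $b_x$, and let $a_v=e_v(b_x)$. This is allowed by Lemma~\ref{lem:e}(2).
\item For $x\notin Y$, let $a_v=e_v(1)+\pair{\omega_v}{\lambda_x}$. Consider the dominant $\Gamma_x$-invariant coweights $\nu\leq\lambda_x^\diamond$ of $H$ with $\pair{\omega_v}\nu\geq a_v$ for all orbits $v\subset\Delta$. They form a rational polytope containing $\lambda_x^\diamond$. Choose a rational point $\nu$ of it that minimises $\sum_v\pair{\omega_v}\nu$. If $v$ is not orthogonal to $\nu$, then $\pair{\omega_v}\nu=a_v$; otherwise we could subtract from $\nu$ a small multiple of $\sum_{\alpha\in v}\alpha^\vee$.
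\end{itemize}
The sum of the $a_v$ over the places of $O$ is $e_O(\bb)$. It is congruent to $\pair{\omega_O}{\sum\lambda_i}+\sum\iota_v$, so it is a non-negative integer. At one place $x\notin Y$ without legs we have $\nu=0$, and there we lower $a_v$ by this integer for one place $v$ of $O$. The hypotheses of Lemma~\ref{lem:local} still hold, and the sum is now zero.

The lemma gives $t_x$ and $g_x$, which we may take to be $1$ for almost all $x$. The class of $z_O(u)g_x\theta$ is $b_x$ for $x\in Y$, and it lies in $B(G_x,\lambda_x)$ for $x\notin Y$. We have $g_x\in U_Om_xU_O^-$, where $m_x$ and $t_x$ have the same Kottwitz invariant in $M_O$. By Lemma~\ref{lem:e}(3), these invariants sum to zero.

Apply Proposition~\ref{prop:patch}, and glue over $\bar K$ as in \S\ref{ssec:glue}. At $Y$ use the local shtukas of $\zeta$, and elsewhere use those provided by Proposition~\ref{prop:Mazur}. Since $\Zcal$ is local at $Y$, we obtain a point of $\Zcal_s$. After a finite extension it is defined over $K$ and is reducible over $\widehat\Kcal$.

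By (b), after a further extension the point extends over $A$. Its Frobenius then lies in $G(\breve F\pot u)\theta$, for a suitable trivialisation. The parabolic subgroup that it normalises extends over $\breve F\pot u$, because the scheme of parabolic subgroups is proper. So the special fibre is a reducible $k$-point of $\Zcal_s$. By Proposition~\ref{prop:qc}, $\Zcal_s/\Xi$ is not quasi-compact, which contradicts (b). Hence (b) implies (c).

For the last assertion, $\bb$ occurs in $\Sht^{\leq\bb}_{\by}$ by Proposition~\ref{prop:Mazur} and Corollary~\ref{cor:nonempty}, and $e_O$ is monotone by Lemma~\ref{lem:e}(1).
\end{proof}

Corollary~\ref{cor:D} follows from Theorem~\ref{thm:main} and \eqref{eq:invD}, since the degrees of the $\nu_y$ and the $\lambda_j$ sum to zero.

\begin{cor}\label{cor:fibres}
If the fibre of $\Sht^{\leq\bl}_{\Gcal,I_\bullet}/\Xi$ over one point of $\prod_i\widetilde X_i$, closed or not, is proper, then the whole stack is proper.
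\end{cor}
\begin{proof}
We may work over $k$ and take the partition into singletons. The bound is then a convolution of schemes flat over the $\widetilde X_i$. So the stack is flat over the base, by the local model theorem \cite[Proposition~3.4.3]{Bieker}. Let $S'$ be the reduced closure of the given point. Over $S'$, choose a quasi-compact open substack containing the generic fibre. After shrinking $S'$ it is proper, hence closed. Its complement is flat over $S'$ with empty generic fibre, so it is empty. Thus some closed fibre is proper, and Theorem~\ref{thm:main} applies with $Y=\emptyset$.
\end{proof}

\begin{exa}\label{exa}
Let $D$ be central simple and split at $\infty$. Fix a leg of type $(0,\dots,0,-1)$ at $\infty$, with the basic class, and let a leg of type $(1,0,\dots,0)$ move. Corollary~\ref{cor:D} requires
\[
\frac md+\sum_x[m\inv_x(D)]_\QQ>\frac md\qquad(0<m<d).
\]
This holds exactly when $D$ is a division algebra, in agreement with \cite{LRS}.

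Next let $d=2$, and let $D$ be ramified at $r\geq0$ places. Take non-central minuscule legs of total degree zero. Fix $s$ of them at distinct split places and require them to be basic, and let the other $n$ move. The stratum is proper exactly when $r+s>n$. A basic leg thus counts as much as a ramified place. In particular, proper strata with arbitrarily many moving legs exist already for $\mathrm{GL}_2$.

Finally take $r=2$ and $\bl=((1,0),(0,-1))$. By Theorem~\ref{thm:qcD}, the stack $\Sht^{\leq\bl}_{\Dcal^\times,I_\bullet}/a^\ZZ$ is not quasi-compact, although $D$ is a division algebra. The proof shows that the fibres over $X^2(k)$ that are not quasi-compact are those with one leg at each ramified place.
\end{exa}

\end{document}
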